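\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hp}{\mathcal{H}_+}
\newcommand{\CP}{\mathbb{C}}
\newcommand{\triv}{\underline{\mathbb{C}}^n}
\newcommand{\Un}{\mathrm{U}(n)}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\DeclareMathOperator{\image}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric extended solutions and moving flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{harmonic maps, extended solutions, shift-invariant subspaces,
primitive maps}
\subjclass[2020]{Primary 58E20; Secondary 53C43, 22E67}

\begin{abstract}
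Aleman, Pacheco and Wood described all $k$-symmetric extended solutions in
terms of a harmonic map into the unitary group and a flag of subbundles subject
to three conditions. We give an elementary proof of their theorem. The flag
splits a first-order operator into blocks, and the theorem is read off from the
powers of the loop parameter in each block. No structure theory of
shift-invariant subspaces is required.
\end{abstract}

\maketitle

\section{Summary of results}

We give a short proof of the main theorem of A.~Aleman, R.~Pacheco and
J.~C.~Wood \cite{APW}, the general form of a \emph{$k$-symmetric extended
solution}. Theorem \ref{main} contains both their criterion
\cite[Theorem 4.2]{APW} and the fact that it accounts for every $k$-symmetric
extended solution, in exactly one way. Both parts come from a single identity,
\eqref{key}, and the proof uses no result from the literature. The same count
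of exponents gives the other two theorems of \cite{APW}, on \emph{primitive
harmonic maps} (Corollary \ref{primitive}) and on \emph{holomorphic potentials}
(Proposition \ref{potentials}).

\section{Introduction and Preliminaries}

Throughout, $M$ is a connected Riemann surface, $z$ is a local complex
coordinate, $k\ge2$ is an integer and $\om=e^{2\pi\mathrm{i}/k}$. By a
\emph{based map} we mean a smooth map $\Phi:S^1\times M\to\Un$ with
$\Phi(1,\cdot)=I$; we write $\Phi(\la)$ for $\Phi(\la,\cdot)$. Following
K.~Uhlenbeck \cite{Uh}, a based map is called an \emph{extended solution} if
\begin{equation}\label{ext}
\Phi^{-1}d\Phi=(1-\la^{-1})A_z\,dz+(1-\la)A_{\zbar}\,d\zbar
\end{equation}
with $A_z$ and $A_{\zbar}$ independent of $\la$. The map $\varphi=\Phi(-1)$ is
then harmonic, and $A_z,A_{\zbar}$ are the components
$A^\varphi_z,A^\varphi_{\zbar}$ of $\frac12\varphi^{-1}d\varphi$. We put
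$D^\varphi_z=\pa_z+A^\varphi_z$ and
$D^\varphi_{\zbar}=\pa_{\zbar}+A^\varphi_{\zbar}$. Since
$A^\varphi_{\zbar}=-(A^\varphi_z)^*$, these form a unitary connection on the
trivial bundle $\triv=M\times\CP^n$.

Let $\Hp\subseteq L^2(S^1,\CP^n)$ be the Hardy space of functions with no
negative powers of $\la$. In G.~Segal's Grassmannian model \cite{Se}, a based
map $\Phi$ is represented by the family of shift-invariant subspaces
$W=\Phi\Hp$. This family determines $\Phi$, by Lemma \ref{basic}(i) below, and
is called an \emph{extended solution} when $\Phi$ is one. It is called
\emph{$k$-symmetric} if it is closed under $f(\la)\mapsto f(\om\la)$.

In \cite{APW}, a $k$-symmetric $W$ is split into the eigenspaces of this
rotation, and these are converted into a filtration
$V_0\subseteq\dots\subseteq V_{k-1}$ of shift-invariant subspaces. The
structure theorem for such subspaces \cite[Lecture VI]{He} is applied to
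$V_{k-1}$, and a calculation with Fourier coefficients identifies the outcome
with a factorization of $\Phi$ \cite[Propositions 3.1 and 3.3]{APW}. The
differential equations for $W$ are then transferred to the $V_j$
\cite[Proposition 4.1]{APW}, and from there to subbundles of $\triv$. (Numbers
refer to the arXiv version.) Of these steps we keep only the factorization of
$\Phi$, and we substitute it directly into \eqref{ext}. The eigenspaces, the
filtration, the structure theorem and the two transfers then drop out.

The devices that we use have been used before. For a \emph{constant} flag,
replacing $\la$ by $\la^k$ and conjugating by a homomorphism $S^1\to\Un$ is the
standard isomorphism between untwisted and twisted loop groups; see
\cite[Ch.~21, Sec.~IV]{Gu}, \cite{Pa} and \cite[\S6]{APW}. We perform this
operation with a \emph{moving} flag, on the operator
\begin{equation}\label{T}
T^\Phi(\la)=\Phi(\la)^{-1}\circ\pa_z\circ\Phi(\la)
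=\pa_z+\Phi(\la)^{-1}\bigl(\pa_z\Phi(\la)\bigr),
\end{equation}
which acts on sections of $\triv$. For an extended solution,
$T^\Phi(\la)=D^\varphi_z-\la^{-1}A^\varphi_z$; this operator and its components
between subbundles were used in \cite{APW1,PW} to study the uniton number.

We say that $\la^m$ \emph{occurs} in an expression if its $m$th Fourier
coefficient is not identically zero; the term $\pa_z$ in \eqref{T} belongs to
the coefficient of $\la^0$. We need two standard facts.

\begin{lemma}\label{basic}
{\rm(i)} If $\gamma_1,\gamma_2:S^1\to\Un$ are smooth and
$\gamma_1\Hp=\gamma_2\Hp$, then $\gamma_1^{-1}\gamma_2$ is constant.

{\rm(ii)} A based map $\Phi$ is an extended solution if and only if no powers
other than $\la^0$ and $\la^{-1}$ occur in $T^\Phi$.
\end{lemma}

\begin{proof}
(i) Both $\gamma=\gamma_1^{-1}\gamma_2$ and $\gamma^*=\gamma^{-1}$ send
constant vectors into $\Hp$. So neither negative nor positive powers occur in
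$\gamma$.

(ii) Necessity is clear. Conversely, $\Phi^{-1}\pa_z\Phi$ vanishes at $\la=1$,
so the condition makes it of the form $(1-\la^{-1})A_z$. By unitarity,
$\Phi^{-1}\pa_{\zbar}\Phi=-(\Phi^{-1}\pa_z\Phi)^*=-(1-\la)A_z^*$.
\end{proof}

Segal's equations $\la\pa_zW\subseteq W$, $\pa_{\zbar}W\subseteq W$ say that no
negative powers occur in $\la\Phi^{-1}\pa_z\Phi$ or in
$(\Phi^{-1}\pa_z\Phi)^*$. This is the condition in (ii), so they define the
same notion of extended solution.

\section{Moving flags and $k$-symmetric subspaces}

By a \emph{moving flag} we mean a sequence
$\alpha_0\subseteq\dots\subseteq\alpha_{k-2}$ of smooth subbundles of $\triv$.
Put $\alpha_{-1}=0$ and $\alpha_{k-1}=\triv$. For $0\le j\le k-1$, let $\pi_j$
be the orthogonal projection onto $\beta_j=\alpha_j\cap\alpha_{j-1}^\perp$,
which may be zero. Given also a based map $\Psi$, we obtain a based map
\begin{equation}\label{factor}
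\Phi(\la)=\Psi(\la^k)Q(\la),\qquad\text{where}\quad
Q(\la)=\sum_{j=0}^{k-1}\la^j\pi_j .
\end{equation}
A function lies in $Q\Hp=\bigoplus_j\la^j\pi_j\Hp$ exactly when, for each $m$,
its $m$th Fourier coefficient lies in $\bigoplus_{j\le m}\beta_j$. Hence
$W=\Phi\Hp$ is given by
\begin{equation}\label{W}
W=\Psi(\la^k)\bigl(\alpha_0+\la\alpha_1+\dots+\la^{k-2}\alpha_{k-2}
+\la^{k-1}\Hp\bigr).
\end{equation}
The factorization below, by means of the eigenspaces of $\Phi(\om)$, is due to
\cite[Proposition 3.3]{APW}. We include the proof.

\begin{proposition}\label{factorization}
The family \eqref{W} is $k$-symmetric. Conversely, if $\Phi$ is a based map and
$\Phi\Hp$ is $k$-symmetric, then \eqref{factor} holds for a unique based map
$\Psi$ and a unique moving flag.
\end{proposition}

\begin{proof}
Equation \eqref{factor} gives $\Phi(\om\la)=\Phi(\la)Q(\om)$, so $W$ is
$k$-symmetric. It also gives $\Phi(\om)=\sum_j\om^j\pi_j$, so $\Phi$ determines
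the $\pi_j$, and hence $\Psi$.

Conversely, the rotation $f(\la)\mapsto f(\om\la)$ has finite order, so
$k$-symmetry means that $\Phi(\om\la)\Hp=\Phi(\la)\Hp$. By Lemma
\ref{basic}(i), $\Phi(\om\la)=\Phi(\la)u$ with $u=\Phi(\om)$, and iterating
gives $u^k=I$. The orthogonal projections
$\pi_j=\frac1k\sum_{l=0}^{k-1}\om^{-jl}u^l$ onto the eigenspaces of $u$ are
smooth, so they define a moving flag, for which $Q(\om\la)=Q(\la)u$. Thus
$\Phi Q^{-1}$ is unchanged by $\la\mapsto\om\la$, and so equals $\Psi(\la^k)$
for a based map $\Psi$.
\end{proof}

\section{The general form of $k$-symmetric extended solutions}

For subbundles $\alpha,\alpha'$ and an operator $D$, the notation
$D\alpha\subseteq\alpha'$ means that $D$ takes local sections of $\alpha$ to
sections of $\alpha'$. Products such as $\pi_iD\pi_j$ are compositions of
operators.

\begin{theorem}[Aleman--Pacheco--Wood]\label{main}
{\rm(a)} Let $\Psi$ be an extended solution, put $\psi=\Psi(-1)$, and let
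$\alpha_0\subseteq\dots\subseteq\alpha_{k-2}$ be a moving flag. The
$k$-symmetric family \eqref{W} is an extended solution if and only if
\begin{enumerate}
\item[(i)] $\pa_z\alpha_j\subseteq\alpha_{j+1}$ for $0\le j<k-2$;
\item[(ii)] $\alpha_{k-2}\subseteq\ker A^\psi_z$ and
$\image A^\psi_z\subseteq\alpha_0$;
\item[(iii)] $D^\psi_{\zbar}\alpha_j\subseteq\alpha_j$ for $0\le j\le k-2$.
\end{enumerate}

{\rm(b)} Every $k$-symmetric extended solution arises in this way, from a
unique extended solution $\Psi$ and a unique moving flag.
\end{theorem}

\begin{proof}
For any based maps related by \eqref{factor}, the definition \eqref{T} gives
$T^\Phi(\la)=Q^{-1}\,T^\Psi(\la^k)\,Q$. Since $\pi_iQ^{-1}=\la^{-i}\pi_i$ and
$Q\pi_j=\la^j\pi_j$, the blocks of $T^\Phi$ are
\begin{equation}\label{key}
\pi_i\,T^\Phi(\la)\,\pi_j=\la^{j-i}\,\pi_i\,T^\Psi(\la^k)\,\pi_j
\qquad(0\le i,j\le k-1).
\end{equation}
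By Lemma \ref{basic}(ii), $W=\Phi\Hp$ is an extended solution if and only if
every exponent occurring in these blocks is $0$ or $-1$.

(a) Here the right-hand side of \eqref{key} is
\[
\la^{j-i}\,\pi_iD^\psi_z\pi_j-\la^{j-i-k}\,\pi_iA^\psi_z\pi_j .
\]
The two exponents are distinct. The first is $0$ or $-1$ just when $i=j$ or
$i=j+1$, and the second just when $(i,j)=(0,k-1)$. So $W$ is an extended
solution if and only if
\begin{enumerate}
\item[(i$'$)] $\pi_iD^\psi_z\pi_j=0$ for $i>j+1$;
\item[(ii$'$)] $\pi_iA^\psi_z\pi_j=0$ for $(i,j)\ne(0,k-1)$;
\item[(iii$'$)] $\pi_iD^\psi_z\pi_j=0$ for $i<j$.
\end{enumerate}
Now (ii$'$) says that $A^\psi_z=\pi_0A^\psi_z\pi_{k-1}$, which is (ii). When
this holds, $D^\psi_z=\pa_z$ on sections of $\alpha_{k-2}$, so (i$'$) is (i).
Finally, (iii$'$) says that $D^\psi_z$ preserves each $\alpha_j^\perp$. This is
(iii), because for sections $v$ of $\alpha_j$ and $w$ of $\alpha_j^\perp$,
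\[
0=\pa_{\zbar}\langle v,w\rangle
=\langle D^\psi_{\zbar}v,w\rangle+\langle v,D^\psi_zw\rangle .
\]

(b) By Proposition \ref{factorization}, we need only show that $\Psi$ is an
extended solution if $\Phi$ is. If $\la^m$ occurs in $T^\Psi$, then it occurs
in some block $\pi_iT^\Psi\pi_j$, and \eqref{key} gives $km+j-i\in\{0,-1\}$.
As $|j-i|\le k-1$, this forces $m\in\{0,-1\}$, and Lemma \ref{basic}(ii)
applies.
\end{proof}

\begin{remark}
(a) The proof makes no assumption on the topology of $M$ or on the rank of
$A^\psi_z$, and the inclusions in the flag need not be strict.

(b) Condition (ii$'$), together with (iii$'$) for $(i,j)=(0,k-1)$, gives
$A^\psi_z=-\pi_0\circ\pa_z\circ\pi_{k-1}$. So, up to sign, $A^\psi_z$ is the
second fundamental form from $\beta_{k-1}$ to $\beta_0$.
\end{remark}

\section{Primitive harmonic maps into flag manifolds}

The ordered orthogonal decompositions of $\CP^n$ into $l\ge2$ subspaces of
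given dimensions form a flag manifold, which is an $l$-symmetric space; we
allow zero summands. A smooth map into it is an $l$-tuple
$(\delta_0,\dots,\delta_{l-1})$ of subbundles of $\triv$. The map is
\emph{primitive} if $\pa_z\delta_i\subseteq\delta_i\oplus\delta_{i+1}$ for all
$i\in\mathbb{Z}_l$. This is the usual condition \cite{BP}, \cite[\S5]{APW}: if
$\delta_i=gE_i$ locally, with $g$ unitary and the $E_i$ constant, it says that
$g^{-1}\pa_zg$ maps $E_i$ into $E_i\oplus E_{i+1}$. The term \emph{primitive
harmonic} means primitive when $l\ge3$, and harmonic when $l=2$.

\begin{corollary}[{\cite[Theorem 5.1]{APW}}]\label{primitive}
Let $W=\Phi\Hp$ be a $k$-symmetric extended solution, written as in \eqref{W},
and let $l\ge2$ divide $k$. Put
$\delta_i=\bigoplus_{j\equiv i\ (\mathrm{mod}\ l)}\beta_j$. Then
$(\delta_0,\dots,\delta_{l-1})$ is primitive harmonic.
\end{corollary}

\begin{proof}
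Every exponent in the block \eqref{key} is congruent to $j-i$ modulo $k$, so
that block vanishes unless $i\equiv j$ or $i\equiv j+1$. Since
$T^\Phi(1)=\pa_z$, we get $\pa_z\beta_j\subseteq\beta_j\oplus\beta_{j+1}$ for
$j\in\mathbb{Z}_k$. Summing over residue classes modulo $l$ shows that the map
is primitive. If $l=2$, then $k$ is even, so the harmonic map $\Phi(-1)$ equals
$\sum_j(-1)^j\pi_j$. This is the composition of $\delta_0$ with the Cartan
embedding of a Grassmannian in $\Un$. That embedding is totally geodesic, so
$\delta_0$ is harmonic.
\end{proof}

\section{Twisted holomorphic potentials}

The last theorem of \cite{APW} concerns the filtration
\[
V_j=\{f\in L^2(S^1,\CP^n):\la^jf(\la^k)\in W\}\qquad(0\le j\le k-1),
\]
which we have not needed so far. Comparing Fourier coefficients shows that
$\la^jh(\la^k)\in Q\Hp$ if and only if $h\in\alpha_j+\la\Hp$. So, for any
smooth loop $G$ in $\mathrm{GL}(n,\CP)$,
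\begin{equation}\label{V}
W=G(\la^k)Q\Hp\quad\text{implies}\quad V_j=G\,(\alpha_j+\la\Hp).
\end{equation}

Now let $M$ be simply connected, with base point $z_0$. A \emph{holomorphic
potential} is a holomorphic $1$-form $\mu$ on $M$, with values in the smooth
loops in $\mathfrak{gl}(n,\CP)$, in which no power below $\la^{-1}$ occurs. Let
$g^\mu$ solve $g^{-1}dg=\mu$, $g(z_0)=I$. By the Iwasawa decomposition
\cite[Theorem 8.1.1]{PS}, there is a based map $\Phi^\mu$ with
$\Phi^\mu\Hp=g^\mu\Hp$. It is an extended solution \cite{DPW}, since
$g^\mu\Hp$ satisfies Segal's equations.

Fix an orthogonal decomposition $\CP^n=E_0\oplus\dots\oplus E_{k-1}$, with
projections $p_a$, and put
\[
s(\la)=\sum_a\la^ap_a,\qquad
\gamma_j(\la)=\sum_{a\le j}p_a+\la\sum_{a>j}p_a .
\]
Call $\mu$ \emph{twisted} if $\mu(\om\la)=s(\om)^{-1}\mu(\la)s(\om)$. In that
case $s\mu s^{-1}$ is unchanged by $\la\mapsto\om\la$, so we may define
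$\bar\mu$ by $\bar\mu(\la^k)=s(\la)\mu(\la)s(\la)^{-1}$.

\begin{proposition}[{\cite[Theorem 7.1]{APW}}]\label{potentials}
Let $\mu$ be a twisted holomorphic potential. Then each
$\bar\mu_j=\gamma_j^{-1}\bar\mu\gamma_j$, $0\le j\le k-1$, is a holomorphic
potential. The extended solution $W=s\Phi^\mu\Hp$ is $k$-symmetric, with
$V_j=\gamma_j\Phi^{\bar\mu_j}\Hp$ and $\Psi=\Phi^{\bar\mu}$.
\end{proposition}

\begin{proof}
As in \eqref{key}, $p_a\mu(\la)p_b=\la^{b-a}p_a\bar\mu(\la^k)p_b$. So if
$\la^m$ occurs in $p_a\bar\mu p_b$, then $km+b-a\ge-1$. The only negative power
that can occur in $\bar\mu=\bar\mu_{k-1}$ is therefore $\la^{-1}$, in the block
$(a,b)=(0,k-1)$. For $j<k-1$, passing to $\bar\mu_j$ multiplies that block by
$\la$, and each of the others by $1$ or $\la^{\pm1}$. Hence all the $\bar\mu_j$
are holomorphic potentials.

The assignment $\mu\mapsto g^\mu$ commutes with the substitution
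$\la\mapsto\la^k$ and with conjugation by loops independent of $z$. Thus
$W=sg^\mu\Hp=g^{\bar\mu}(\la^k)s\Hp$, which is $k$-symmetric, and \eqref{V}
with $Q=s$ gives
\[
V_j=g^{\bar\mu}\gamma_j\Hp=\gamma_jg^{\bar\mu_j}\Hp
=\gamma_j\Phi^{\bar\mu_j}\Hp .
\]
Applying \eqref{V} to \eqref{W} instead gives $V_{k-1}=\Psi\Hp$, so
$\Psi=\Phi^{\bar\mu}$ by Lemma \ref{basic}(i).
\end{proof}

\end{document}
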